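\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\R}{\mathbb{R}}

\title[Palatini--Cartan--Holst theory on a light-like boundary]{The reduced phase space of Palatini--Cartan--Holst theory on a closed light-like boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cattaneo and Schiavina computed the reduced phase space of Palatini--Cartan--Holst theory for a nondegenerate boundary metric, and suggested that a light-like boundary carries no local degrees of freedom. We prove this for closed light-like boundaries none of whose generators is incomplete in both directions. When the surface gravity does not vanish we determine the reduced phase space completely. We also show that, without the assumption on the generators, the suggestion is false.
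\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Palatini--Cartan--Holst (PCH) theory describes General Relativity by a coframe $e$ and a Lorentz connection $\omega$. In the approach of Kijowski and Tulczyjew \cite{KT}, the action induces a two-form $\varpi$ on the boundary values of the fields, and the field equations induce constraints. The reduced phase space is the set of solutions of the constraints modulo the degenerate directions of $\varpi$. Cattaneo and Schiavina \cite{CS} determined it for a closed boundary with nondegenerate induced metric: it is a coisotropic reduction, and it agrees with that of Einstein--Hilbert theory. This was extended to higher dimensions in \cite{CCS}.

The light-like case was left open in \cite{CS}. A count of constraints led the authors to expect no local degrees of freedom there. Canepa, Cattaneo and Tecchiolli \cite{CCT} then showed that the additional constraints are second class, and counted two local degrees of freedom in phase space, in agreement with \cite{AS}. For the metric formulation see \cite{HF} and the recent reductions in \cite{CFL,Red}.

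These works count locally, or treat null hypersurfaces whose generators have ends. On a closed boundary, which is the setting of \cite{CS}, the generators never end. The constraints are transport equations along them, so they are subject to global obstructions. In this paper we take these into account, in the full nonlinear theory.

In short, our results are the following. Let $\cZ$ be the set of solutions of the constraints on a closed connected $3$-manifold $\Sigma$ whose induced metric is everywhere degenerate. Call a point of $\cZ$ a \emph{horizon} if its expansion and shear vanish. The cosmological constant $\Lambda$ and the Barbero--Immirzi parameter $\gamma$ are arbitrary unless stated otherwise.

\begin{enumerate}
\item A point of $\cZ$ is a horizon if and only if no generator is incomplete in both directions (Theorem \ref{thm:criterion}). On every family of horizons, $\varpi$ has rank at most eight (Theorem \ref{thm:rank}). So the expectation of \cite{CS} is correct for these boundaries.

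\item The horizons with nonzero surface gravity form an open subset of $\cZ$, and we compute their reduced phase space (Theorem \ref{thm:rps}). Its points are the isotopy classes of pairs $(V,J)$. Here $V$ is a nowhere vanishing vector field whose flow is dense in a torus $T$ acting on $\Sigma$, and $J\in\ft^*$ satisfies $\langle J,V\rangle>0$. For each torus the two-form is the canonical one of $T^*\ft$, which has dimension $2$, $4$ or $6$.

\item The assumption on the generators cannot be dropped. For every $\Lambda<0$ there is a closed light-like boundary with local degrees of freedom (Theorem \ref{thm:local}). For $\Lambda=0$ the rank of $\varpi$ is unbounded, even on light-like $3$-spheres lying in actual vacuum space-times (Theorem \ref{thm:sphere}).
\end{enumerate}

Several ingredients are known. The criterion for a horizon is a variant of Hawking's argument for compact Cauchy horizons \cite[\S8.5]{HE}. The normalisation of the surface gravity goes back to \cite{MI,RB,GM}. The description of nondegenerate horizons by Riemannian metrics with a Killing field of constant length is due to Kroencke and Petersen \cite{KP}, after Moncrief \cite{Mon}. When $T$ is a circle, our canonical pair is the pair of area and boost angle of Carlip and Teitelboim \cite{CT}. To our knowledge, the rank bound, the determination of the reduced phase space and the two counterexamples are new.

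\begin{remark}
Some questions remain. For horizons of zero surface gravity we bound the rank but do not list the points of the quotient, and we do not compute the quotient away from horizons. The examples for $\Lambda=0$ depend on a function of one variable only. We do not know whether $\cZ$ contains anything but horizons when $\Lambda>0$.
\end{remark}

\subsection*{Nomenclature}
The \emph{generators} are the integral curves of the kernel of the induced metric. Completeness refers to their affine parameter. The word \emph{horizon} has only the meaning given above, and presupposes neither a bulk solution nor a Killing field.

\section{Geometric theory of light-like boundary data}

Let $\Sigma$ be a closed connected oriented $3$-manifold. Let $\cV\simeq T\Sigma\oplus\R$ be oriented and time-oriented, with a fibre metric $\eta$ of signature $(+,+,+,-)$. Since $\Sigma$ is parallelisable, any two such Lorentzian bundles are isomorphic. We identify $\bigwedge^2\cV$ with $\mathfrak{so}(\cV)$ by $[a\wedge b,v]=\eta(b,v)a-\eta(a,v)b$, and often omit wedge products.

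A pre-boundary field is a pair $(e,\omega)$, where $e\colon T\Sigma\to\cV$ is injective and $\omega$ is a metric connection on $\cV$. Up to an overall constant, the PCH action induces the forms
\begin{equation}\label{eq:theta0}
\Theta=\frac12\int_\Sigma\Tr\big[e\,e\,(1+\gamma^{-1}\star)\,\delta\omega\big],\qquad \varpi=\delta\Theta,
\end{equation}
and the constraints
\begin{equation}\label{eq:constraints}
d_\omega e=0,\qquad e\,(1+\gamma^{-1}\star)F_\omega=\frac{\Lambda}{6}\,e^3 ;
\end{equation}
see \cite[Section 4]{CS}. Here $\gamma\neq0$ is real or infinite. We have normalised $\Lambda$ so that Einstein's equations read $\mathrm{Ric}=\Lambda g$.

\begin{definition}
$\cZ$ is the set of smooth solutions of \eqref{eq:constraints} for which $q=e^*\eta$ is degenerate at every point.
\end{definition}

The set $\cZ$ need not be a manifold, so we define its reduction by means of curves.

\begin{definition}
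A \emph{family} in $\cZ$ is a smooth map from an open subset of some $\R^n$ to $\cZ$. A \emph{tangent vector} is the velocity of a curve in $\cZ$. A curve is \emph{characteristic} if at each time its velocity is $\varpi$-orthogonal to all tangent vectors. The \emph{reduced phase space} $\underline{\cZ}$ is the quotient of $\cZ$ by the equivalence relation generated by characteristic curves and internal gauge transformations.
\end{definition}

In \cite{CS} the kernel of $\varpi$ on pre-boundary fields is removed before the constraints are imposed. Here that step is part of the reduction.

\begin{lemma}\label{lem:gamma}
The set $\cZ$, and the value of $\varpi$ on its tangent vectors, do not depend on $\gamma$. Internal gauge directions are orthogonal to all tangent vectors.
\end{lemma}

\begin{proof}
For $v\in\bigwedge^2\cV$ one has $e\star v=\pm\star[v,e]$. Since $[F_\omega,e]=d_\omega^2e=0$, the constraints do not involve $\gamma$. Tangent vectors satisfy $[X_\omega,e]=-d_\omega X_e$. So the coefficient of $\gamma^{-1}$ in $\varpi(X,Y)$ is a multiple of
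\[
\int_\Sigma\eta(Y_e,d_\omega X_e)-\eta(X_e,d_\omega Y_e)=\int_\Sigma d\,\eta(X_e,Y_e)=0 .
\]
The pairing of $Y$ with the gauge direction $([c,e],-d_\omega c)$ is a multiple of the variation of $\int\Tr[c\,d_\omega(ee)]$ along $Y$, which vanishes.
\end{proof}

From now on we set $\gamma=\infty$.

\section{Palatini--Cartan--Holst theory in a null frame}

Suppose that $q$ is degenerate. Choose a vector field $\ell$ spanning its kernel, with $l=e(\ell)$ future directed. Then $e(T\Sigma)=l^\perp$. Choose a null section $n$ with $\eta(l,n)=1$, and local orthonormal frames $m_1,m_2$ of $\{l,n\}^\perp$ with $\Tr[l\,m_1m_2\,n]=1$. We write $e=e^0l+e^Am_A$ and
\[
d_\omega l=\alpha\,l+\beta^Am_A,\quad d_\omega n=-\alpha\,n+\chi^Am_A,\quad
d_\omega m_A=-\chi_Al-\beta_An+\rho\,\varepsilon_{AB}m_B .
\]
Let $D$ be the covariant derivative defined by $\rho$. Set
\[
\epsilon=e^1e^2,\qquad\vol=e^0\epsilon,\qquad\kappa=\alpha(\ell),\qquad\Xi=\varepsilon_{AB}\,e^A\chi^B .
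\]
We take $\vol$ to be positively oriented; the other case only reverses the sign of $\varpi$.

\begin{lemma}\label{lem:frame}
The first constraint in \eqref{eq:constraints} is equivalent to
\begin{equation}\label{eq:torsion}
\beta_A=k_{AB}e^B\ \text{with $k$ symmetric},\qquad De^A=e^0\beta^A,\qquad de^0+\alpha\,e^0=\chi_Ae^A .
\end{equation}
Let $\theta=\mathrm{tr}\,k$. Then $L_\ell q=2k$ and $d\epsilon=\theta\,\vol$, and the second constraint is equivalent to
\begin{subequations}\label{eq:null}
\begin{align}
\ell\theta&=\kappa\theta-|k|^2,\label{eq:ray}\\
e^A(d\alpha+\beta^B\chi_B)&=e^0(D\beta^A-\alpha\beta^A),\label{eq:dam}\\
d\Xi+\alpha\,\Xi+e^0d\rho&=-\Lambda\,\vol.\label{eq:fourth}
\end{align}
\end{subequations}
On all fields with values of $e$ in $l^\perp$, for fixed $l$ and $n$,
\begin{equation}\label{eq:theta}
\Theta=\int_\Sigma\epsilon\,\delta\alpha+\varepsilon_{AB}\,e^0e^A\,\delta\beta^B .
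\end{equation}
\end{lemma}

\begin{proof}
Equations \eqref{eq:torsion} are the components of $d_\omega e$ along $n$, $m_A$ and $l$. The second of them gives the formulas for $L_\ell q$ and $d\epsilon$. The curvature is
\begin{multline*}
F_\omega=(d\alpha+\beta^A\chi_A)\,l\wedge n+(D\beta^A-\alpha\beta^A)\,m_A\wedge n\\
+(D\chi^A+\alpha\chi^A)\,m_A\wedge l-(d\rho+\varepsilon_{AB}\beta^A\chi^B)\,m_1\wedge m_2 .
\end{multline*}
The component of $eF_\omega-\Lambda e^3/6$ along $m_A\wedge l\wedge n$ gives \eqref{eq:dam}.

The component along $m_1\wedge m_2\wedge n$ is $\varepsilon_{AB}e^A(D\beta^B-\alpha\beta^B)$. Using $\varepsilon_{AB}e^A\beta^B=\theta\epsilon$ and \eqref{eq:torsion}, this equals $2\det k\,\vol-d(\theta\epsilon)+\theta\alpha\epsilon$. This gives \eqref{eq:ray}.

The component along $l\wedge m_1\wedge m_2$ gives \eqref{eq:fourth}, because $d\Xi=\varepsilon_{AB}(e^0\beta^A\chi^B-e^AD\chi^B)$. Finally, insert $\frac12ee=e^0e^A\,l\wedge m_A+\epsilon\,m_1\wedge m_2$ in \eqref{eq:theta0} to get \eqref{eq:theta}.
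\end{proof}

Along a curve in $\cZ$ we can keep $l$ and $n$ fixed by gauge transformations. By Lemma \ref{lem:gamma}, formula \eqref{eq:theta} therefore computes $\varpi$ on all tangent vectors.

Given $e$ and $\alpha$, equations \eqref{eq:torsion} determine $\beta$ and $\rho$. They determine $\chi_A$ up to a term $y_{AB}e^B$ with $y$ symmetric. We write $Y=\chi_A(E_A)$, where $(\ell,E_A)$ is the frame dual to $(e^0,e^A)$. The trace-free part of $y$ appears neither in \eqref{eq:null} nor in \eqref{eq:theta}. It is the two-dimensional ambiguity found in \cite[Section 4.1]{CS}.

We need two changes of frame. The rescaling $(l,n)\mapsto(ul,n/u)$ acts by
\begin{equation}\label{eq:boost}
e^0\mapsto e^0/u,\qquad\alpha\mapsto\alpha+d\log u,\qquad\beta\mapsto u\beta,\qquad\chi\mapsto\chi/u .
\end{equation}
The null rotation $m_A\mapsto m_A+\xi_Al$, $n\mapsto n-\xi^Am_A-\frac12|\xi|^2l$ acts by
\begin{equation}\label{eq:nullrot}
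\begin{gathered}
e^0\mapsto e^0-\xi_Ae^A,\qquad\alpha\mapsto\alpha-\xi_A\beta^A,\\
\chi_A\mapsto\chi_A-D\xi_A-\tfrac12|\xi|^2\beta_A+\xi_A(\xi_B\beta^B-\alpha).
\end{gathered}
\end{equation}

\begin{remark}
Suppose that locally $e^0=dr$ and $\ell=\partial_r$, and write $\alpha=\kappa\,dr+\pi$ with $\pi(\ell)=0$. Then $\chi_A(\ell)=-\pi_A$. On the slices $r=\mathrm{const}$ we have $d\rho=-K\epsilon$, where $K$ is their Gauss curvature. Equations \eqref{eq:dam} and \eqref{eq:fourth} become the usual transport equations
\begin{equation}\label{eq:slices}
\begin{aligned}
\partial_r\pi+\theta\pi&=d(\kappa+\theta)-\operatorname{div}k,\\
\partial_rY+(\kappa+\theta)Y&=K-\operatorname{div}\pi-|\pi|^2-\Lambda,
\end{aligned}
\end{equation}
where $d$ and $\operatorname{div}$ act on the slices.
\end{remark}

\begin{remark}
Consider variations of the diagonal coframe $e^0=\Omega\,dr$, $e^1=a_1dx$, $e^2=a_2dy$, with $a_1=\sqrt R\,e^{\phi}$, $a_2=\sqrt R\,e^{-\phi}$ and $R$ held fixed. Then $\beta^1=\Omega^{-1}\partial_ra_1\,dx$ and $\beta^2=\Omega^{-1}\partial_ra_2\,dy$. Up to $\delta$-exact terms the integrand of \eqref{eq:theta} is $a_1\delta\partial_ra_2+a_2\delta\partial_ra_1$. So the integrand of $\varpi$ on two variations $\phi_1,\phi_2$ of $\phi$ is
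\begin{equation}\label{eq:diag}
-2R\,(\phi_1\partial_r\phi_2-\phi_2\partial_r\phi_1)\,dr\,dx\,dy .
\end{equation}
\end{remark}

\section{Classical boundary structure}

\subsection{Horizons}

\begin{definition}
A point of $\cZ$ is a \emph{horizon} if $k=0$.
\end{definition}

On a horizon $\alpha$ does not depend on $n$, and Lemma \ref{lem:frame} gives
\begin{equation}\label{eq:hor}
\iota_\ell q=0,\qquad L_\ell q=0,\qquad d\epsilon=0,\qquad d\alpha=f\epsilon
\end{equation}
for some function $f$. For velocities $X,X'$ of curves of horizons,
\begin{equation}\label{eq:horform}
\varpi(X,X')=\int_\Sigma X_\epsilon\wedge X'_\alpha-X'_\epsilon\wedge X_\alpha .
\end{equation}

By \eqref{eq:hor} the generators form an oriented Riemannian flow. Carri\`ere's classification of such flows on closed oriented $3$-manifolds \cite{Car} leaves two cases.
\begin{enumerate}
\item[(I)] The generators are the orbits of a nowhere vanishing Killing field $V$ of some Riemannian metric. The closure of its flow is a torus $T$.
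\item[(II)] $\Sigma$ is the mapping torus of a matrix in $SL(2,\mathbb Z)$ of trace greater than $2$, and the generators follow an eigendirection in the fibres. We then work on the cover $T^2\times\R$. There $T=T^2$ acts by translations, and the generators are the orbits of a constant field $V$. The deck transformation multiplies $V$ by a positive constant different from $1$. The slope of $V$ is a quadratic irrational, so the Lie derivative $L_V$ is invertible on smooth tensors of zero $T$-average.
\end{enumerate}
In both cases the flow of $V$ is dense in $T$. Hence $q$, $\epsilon$ and $d\alpha$ are $T$-invariant. We denote the $T$-average by a bar. In case (II) averaging commutes with the deck transformations.

\begin{lemma}\label{lem:kappa}
On a horizon, $\ell$ can be chosen so that $\kappa$ is everywhere positive, everywhere negative, or identically zero. The case is decided by the sign of $\int_\Sigma\alpha\wedge\epsilon$, which does not depend on $\ell$.
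\end{lemma}

\begin{proof}
Take $\ell=V$. The form $\alpha-\bar\alpha$ is closed and has zero average. So it equals $d\varphi$ for a unique $\varphi$ of zero average. Moreover $\bar\alpha(V)$ is constant, since $L_V\bar\alpha=0$ and $\iota_Vd\bar\alpha=0$. For $\ell=e^{-\varphi}V$ we get $\kappa=e^{-\varphi}\bar\alpha(V)$ from \eqref{eq:boost}.

In case (II) the constant $\bar\alpha(V)$ is rescaled by the deck transformation, so it is zero. Multiplying $\ell$ by an exponential of the coordinate on $\R$ makes it descend to $\Sigma$ and keeps $\kappa=0$. The last claim follows from $\alpha\wedge\epsilon=\kappa\,\vol$, from \eqref{eq:boost} and from $d\epsilon=0$.
\end{proof}

We denote the three sets of horizons by $\cH^+$, $\cH^-$ and $\cH^0$.

\begin{theorem}\label{thm:criterion}
For a point of $\cZ$ the following are equivalent:
\begin{enumerate}
\item[(a)] it is a horizon;
\item[(b)] no generator is incomplete in both directions;
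\item[(c)] the flow of $\ell$ has no wandering point.
\end{enumerate}
The sets $\cH^\pm$ are open in $\cZ$.
\end{theorem}

\begin{proof}
Let $t$ be the parameter of the flow of $\ell$ along a generator, and let $N=\exp\int\kappa\,dt$. Then $s=\int N\,dt$ is an affine parameter. So (a) implies (b) by Lemma \ref{lem:kappa}. It implies (c) by Poincar\'e recurrence, because $L_\ell\vol=\theta\,\vol$.

Suppose now that $\theta$ changes sign along no generator. Then $\Sigma$ is the union of two closed invariant sets $U_\pm$ on which $\pm\theta\geq0$. The flow maps $U_\pm$ onto itself, so
\[
\int_{U_\pm}\theta\,\vol=\int_{U_\pm}L_\ell\vol=0 .
\]
Hence $\theta=0$ everywhere, and $k=0$ by \eqref{eq:ray}.

If (a) fails, there is therefore a generator along which $\theta$ changes sign. By \eqref{eq:ray}, the function $\hat\theta=\theta/N$ satisfies $d\hat\theta/ds\leq-\hat\theta^2/2$. A solution of this inequality which takes both signs exists only on a bounded interval of $s$. So (b) fails. The same inequality shows that $\{\theta<0\}$ is forward invariant. A point of our generator where $\theta>0$ has a neighbourhood in $\{\theta>0\}$ that eventually enters $\{\theta<0\}$ and stays there. So (c) fails too.

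Finally, the existence of an $\ell$ with $\kappa>0$ is an open condition. It implies (b), so it characterises $\cH^+$. The same applies to $\cH^-$.
\end{proof}

\subsection{The reduced phase space}

\begin{theorem}\label{thm:rank}
At any horizon, $\varpi$ has rank at most eight on the span of the velocities of curves of horizons.
\end{theorem}

\begin{proof}
Take $\ell=V$ at the given horizon. Let $\mathcal E$ be the space of solutions $X=(X_q,X_V,X_\alpha,X_f)$ of the linearisation of \eqref{eq:hor}, with $X_\epsilon$ the induced variation of the area form. In case (II) we require the same behaviour under deck transformations as for $(q,V,\alpha,f)$. It suffices to bound the rank of \eqref{eq:horform} on $\mathcal E$. We complexify when convenient.

\emph{Gauge directions.} For a vector field $\xi$ and functions $u,\varphi$, consider
\begin{equation}\label{eq:gauge}
X=(L_\xi q,\ L_\xi V+uV,\ \iota_\xi d\alpha+d\varphi,\ \xi f)\in\mathcal E .
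\end{equation}
For any $X'\in\mathcal E$ we have $dX'_\epsilon=0$ and $dX'_\alpha=X'_f\epsilon+fX'_\epsilon$. Since $\iota_\xi\epsilon\wedge\epsilon=0$, we find
\[
\varpi(X,X')=\int_\Sigma\iota_\xi\epsilon\wedge dX'_\alpha-f\,X'_\epsilon\wedge\iota_\xi\epsilon=0 .
\]

\emph{Only averages contribute.} In case (I), let $X\in\mathcal E$ be a nonconstant Fourier mode for $T$. Then $L_V$ acts on tensors of its weight by a nonzero scalar. In case (II), let $X\in\mathcal E$ have zero average.

In either case we can solve $L_V\xi=X_V$. Adding the gauge direction of $\xi$, we may assume that $X_V=0$. The linearised equations then give $L_VX_q=0$ and $\iota_VdX_\alpha=0$. The first implies $X_q=0$. The second says that $L_VX_\alpha=d(X_\alpha(V))$, so $X_\alpha$ is exact. Thus $X$ is a gauge direction. Fourier series of smooth tensors converge in $C^\infty$. Hence $\varpi(X,X')=\varpi(\bar X,\bar X')$ on all of $\mathcal E$.

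\emph{Invariant directions.} If $X$ is invariant, then $[V,X_V]=0$ and $L_{X_V}q=-L_VX_q=0$. So $X_V$ projects to a Killing field on each two-dimensional local transversal. Such a transverse Killing field is determined by its $1$-jet at one point, so these fields form a space of dimension at most three.

Thus, on a subspace of codimension at most three, $X_V$ is proportional to $V$. By \eqref{eq:gauge} we may then take $X_V=0$. It follows that $X_\epsilon=m_X\epsilon$ for a function $m_X$, and that $X_\alpha(V)$ is constant. In case (II) this constant is zero. So on this subspace
\[
\varpi(X,X')=X'_\alpha(V)\int_\Sigma m_X\vol-X_\alpha(V)\int_\Sigma m_{X'}\vol ,
\]
which has rank at most two. The total rank is at most $2+2\cdot3$.
\end{proof}

We now compute the reduction of $\cH^+$. Reversing the orientations of time and of $\Sigma$ gives that of $\cH^-$. The first step removes the internal symmetry, as does the passage to Einstein--Hilbert variables in \cite{CS}. Compare \cite{KP}.

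\begin{proposition}\label{prop:metric}
Each point of $\cH^+$ has a unique choice $\ell=V$ with $\kappa=1$. The assignment of $V$ and $h=q+\alpha\otimes\alpha$ is smooth in families. It identifies $\cH^+$, modulo internal gauge transformations and changes of the trace-free part of $y$, with the set of Riemannian metrics $h$ on $\Sigma$ equipped with a unit Killing field $V$. With $\mu=\alpha\otimes\vol$, one has
\begin{equation}\label{eq:mu}
\varpi(X,X')=\int_\Sigma X'_\mu(X_V)-X_\mu(X'_V).
\end{equation}
\end{proposition}

\begin{proof}
Start from an $\ell$ with $\kappa>0$. By \eqref{eq:hor}, $W=\ell/\kappa$ is a unit Killing field of $q+\alpha\otimes\alpha$. Let $\Phi_t$ be its flow. By \eqref{eq:boost}, the field $u\ell$ has $\kappa=1$ if and only if $Wu+u=1/\kappa$. The only bounded solution is
\[
u=\int_0^\infty e^{-t}\,(1/\kappa)\circ\Phi_{-t}\,dt>0 .
\]
As $\Phi_t$ is an isometry, its derivatives in the point and in the parameters of a family grow at most polynomially in $t$. So $u$ is smooth in both.

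Now take $\ell=V$, and choose $n$ so that $e^0=\alpha$. Then \eqref{eq:torsion} gives $\chi_A(V)=0$, so $\Xi=Y\epsilon$. It also gives $d\rho=-K\epsilon$, where $K$ is the curvature of the transverse metric $q$, and $VK=0$. Equation \eqref{eq:fourth} becomes $VY+Y=K-\Lambda$. Its only bounded solution is $Y=K-\Lambda$. So $(h,V)$ determines everything except the trace-free part of $y$. Conversely, for any $(h,V)$, set $\alpha=h(V,\cdot)$ and $q=h-\alpha\otimes\alpha$. Then \eqref{eq:hor} holds, and the same formulas define a point of $\cH^+$.

On the space of all pairs $(\epsilon,\alpha)$ with $\vol=\alpha\wedge\epsilon>0$, define $V$ by $\iota_V\vol=\epsilon$. Then $\alpha(V)=1$, so
\[
\int_\Sigma\epsilon\wedge\delta\alpha=\int_\Sigma\delta\alpha(V)\,\vol=-\int_\Sigma\mu(\delta V).
\]
Applying $\delta$ and using \eqref{eq:horform} gives \eqref{eq:mu}.
\end{proof}

For a point of $\cH^+$ let $T_V$ be the closure of the flow of $V$, with Lie algebra $\ft_V$. For a vector field $\xi$ put
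\[
J(\xi)=\int_\Sigma\mu(\xi).
\]

\begin{theorem}\label{thm:rps}
\begin{enumerate}
\item[(a)] Let a torus $T$ act effectively on $\Sigma$, and let $\cH_T\subset\cH^+$ be the set where $h$ is $T$-invariant and $V\in\ft$. Then $(V,J|_\ft)$ maps $\cH_T$ onto the open set
\[
\mathcal R_T=\{(V,J)\in T^*\ft:\ V\text{ vanishes nowhere on }\Sigma,\ \langle J,V\rangle>0\}.
\]
This map has smooth local sections, and $\varpi$ is the pullback of the canonical form $\delta V\wedge\delta J$.
\item[(b)] $\cH^+$ is a union of equivalence classes of $\cZ$. Two of its points have the same image in $\underline\cZ$ if and only if their pairs $(V,J|_{\ft_V})$ are related by a diffeomorphism isotopic to the identity.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) A metric $h$ as in the statement is the same as the following free data: a nowhere vanishing $V\in\ft$, an invariant $\mu$ with $\mu(V)>0$, and an invariant conformal structure on $T\Sigma/V$. Indeed $\vol=\mu(V)$ and $\alpha=\mu/\vol$. When $V$ varies, a fixed invariant metric supplies the conformal structure. In particular, every pair of $X_V\in\ft$ and invariant $X_\mu$ comes from a tangent vector to $\cH_T$.

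Scaling $\mu$ prescribes $J(V)$. The remaining components of $J|_\ft$ are prescribed by adding to $\mu$ invariant terms which annihilate $V$ and are supported near a free orbit. Locally this can be done smoothly in $(V,J)$. The claim on $\varpi$ is \eqref{eq:mu}.

(b) \emph{Equal invariants give equivalent points.} Since $\cH^+$ is open, all tangent vectors at its points are velocities of curves of horizons. So isotopies are characteristic by \eqref{eq:gauge}. By \eqref{eq:horform}, so is every curve along which $\epsilon$ and $\alpha$ are constant.

Take two points with the same $V$ and the same $J|_\ft$, where $T=T_V$. Their total volumes $J(V)$ agree. By Moser's argument with $T$-invariant forms, an equivariant isotopy makes their volume forms equal, and hence also their forms $\epsilon$. It changes neither $V$ nor $J|_\ft$.

Next we move both transverse metrics, keeping $\epsilon$, to one invariant metric $q_*$. We choose $q_*$ so that all its $T$-invariant transverse Killing fields come from $\ft$. This can be arranged near a free orbit. If $\dim T=1$, take a transverse metric without local Killing fields. If $\dim T=2$, take one of nonconstant curvature. If $\dim T=3$ there is nothing to do.

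Finally we interpolate linearly between the two forms $\alpha_0$ and $\alpha_1$. Since $(\alpha_1-\alpha_0)(V)=0$, the volume form stays fixed. The velocity $X$ has $X_V=0$ and $X_\mu=(\alpha_1-\alpha_0)\otimes\vol$. Let $X'$ be any tangent vector at a point of this segment. Averaging $L_{X'_V}q_*+L_VX'_q=0$ shows that $\bar X'_V$ is a transverse Killing field. So $\bar X'_V=\xi+uV$ with $\xi\in\ft$, and
\[
\varpi(X,X')=-\int_\Sigma X_\mu(\bar X'_V)=J_0(\xi)-J_1(\xi)=0 .
\]
The segment is therefore characteristic.

\emph{The invariants are constant along characteristic curves.} Let $(h_t,V_t)$ be such a curve in $\cH^+$. Pair its velocity with the vectors from (a) for $T=T_{V_t}$ that have $X'_V=0$. By \eqref{eq:mu}, the $T_{V_t}$-average of $\dot V_t$ vanishes.

Fix $t_0$. Choose a number outside the spectrum of the Laplacian of $h_{t_0}$, so large that the eigenfunctions below it embed $\Sigma$. For $t$ near $t_0$, let $P_t$ be the spectral projection of the Laplacian of $h_t$ below this number, and let $E_t$ be its range. It depends smoothly on $t$ and commutes with $T_{V_t}$. As $\dot P_t$ is off-diagonal with respect to $P_t$,
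\[
\frac{d}{dt}\,\mathrm{tr}(V_t^jP_t)=j\,\mathrm{tr}(\dot V_tV_t^{j-1}P_t),\qquad j\geq1 .
\]
Conjugating by $T_{V_t}$ and averaging shows that the right-hand side is zero. So the skew-adjoint operators $V_t|_{E_t}$ have constant eigenvalues, and their spectral projections are smooth in $t$.

The closures of the groups $\exp(sV_t)|_{E_t}$ thus form a smooth family of representations of one torus, in which $V_t$ is the image of a fixed element of the Lie algebra. These representations preserve the embedded copies of $\Sigma$ in $E_t^*$. We obtain a smooth family of torus actions on $\Sigma$. By the theorem of Palais and Stewart \cite{PS}, a smooth deformation of a compact group action on a closed manifold is induced by an isotopy. After applying this isotopy, the curve is still characteristic and $V_t=V$ is constant. Pairing its velocity with vectors having $X'_V=\xi\in\ft_V$ now gives $\dot J(\xi)=0$.

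In particular $\int\alpha\wedge\epsilon=J(V)$ is constant along the curve. The set of horizons is closed and $\cH^+$ is open. By Lemma \ref{lem:kappa}, a characteristic curve cannot leave $\cH^+$.
\end{proof}

\begin{remark}
The reduction of $\cH^+$ is thus the union of the images of the symplectic manifolds $\mathcal R_T$, of dimension $2\dim T\leq6$. The value $6$ occurs on the $3$-torus. If $T$ is a circle, let $P$ be the period of $V$ and $A$ the area of the orbit space. Then $J(V)=PA$ and $\varpi=\delta A\wedge\delta P$, as in \cite{CT}. If $\Sigma$ is hyperbolic, neither (I) nor (II) can occur, and there are no horizons.
\end{remark}

\subsection{Boundaries with local degrees of freedom}

We now show that the conclusion of Theorem \ref{thm:rank} fails on $\cZ$ as a whole. The first construction uses moment conditions along the generators, as in characteristic gluing \cite{ACR}.

\begin{theorem}\label{thm:local}
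For every $\Lambda<0$ there are a closed $\Sigma$, a point $z\in\cZ$ and a point $p\in\Sigma$ with the following property. For every neighbourhood $U$ of $p$, the rank of $\varpi$ at $z$ is unbounded on families whose tangent vectors at $z$ are supported in $U$.
\end{theorem}

\begin{proof}
\emph{The point $z$.} On $(0,1)\times T^2$ take $e^0=dr$, $e^1=a_1(r)\,dx$ and $e^2=a_2(r)\,dy$, and let $R=a_1a_2$. Choose positive functions $a_1,a_2$ such that:
\begin{itemize}
\item $a_1=r$ near $0$, $a_1=1-r$ near $1$, and $a_2$ is constant near each end;
\item $(a_1,a_2)=(r^{6/5},r^{3/5})$ on an interval $I\Subset(0,1)$;
\item $\theta=R'/R$ has exactly one zero, this zero is simple, and $\theta'+|k|^2=0$ there.
\end{itemize}
To achieve this, choose $R$ first. The last equation then only prescribes $|(\log a_1/a_2)'|$ at one point.

Equation \eqref{eq:ray} now defines a smooth $\kappa$, which vanishes on $I$ and near the ends. With $\pi=0$ and $N=\exp\int\kappa\,dr$, equations \eqref{eq:slices} reduce to $(NRY)'=-\Lambda NR$. Since $\Lambda<0$, we can choose a solution for which $RY$ has a negative limit at $r=0$ and a positive limit at $r=1$.

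To close up the ends we use the following data on $\R\times T^2\ni(u,\hat x,y)$, with constants $b>0$ and $c\neq0$:
\begin{gather*}
e^0=d\hat x,\qquad e^1=\frac{cu\,d\hat x-du}{|c|},\qquad e^2=b\,dy,\\
\alpha=c\,e^0,\qquad\beta^1=c\,e^1,\qquad\beta^2=\rho=0,\qquad\chi^A=-\frac{\Lambda}{4c}\,e^A .
\end{gather*}
They solve \eqref{eq:torsion} and \eqref{eq:null} by substitution. On $\{cu>0\}$ apply \eqref{eq:nullrot} with $\xi=(1/|u|,0)$, and then rescale $l$ by $1/(cu)$. With $x=\hat x-c^{-1}\log|u|$ the result is
\[
e^0=du,\qquad e^1=|u|\,dx,\qquad e^2=b\,dy,\qquad\alpha=0,\qquad Y=-\frac{\Lambda u}{2}-\frac{c^2}{2u}.
\]
So $RY\to-bc|c|/2$ as $u\to0$. For a suitable $c>0$ and $u=r$, this model agrees with our data near $r=0$. For a suitable $c<0$ and $u=r-1$, it agrees with them near $r=1$. The trace-free part of $y_{AB}$ is unconstrained and can be chosen to match.

Up to a rotation of $m_1,m_2$, the model is invariant under $(u,y)\mapsto(-u,-y)$. We can therefore glue two copies of the cylinder along the two tori $u=0$. This gives a closed $\Sigma$ and a point $z\in\cZ$.

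\emph{Deformations.} In one copy of $I\times T^2$, replace the coframe by
\[
e^1=a_1e^{\phi}(dx+\varphi\,dy),\qquad e^2=a_2e^{-\phi}dy ,
\]
with $\phi$ and $\varphi$ compactly supported. This keeps $R$ and $\theta\neq0$. Define $\kappa$ by \eqref{eq:ray}, and integrate \eqref{eq:slices} from the left end of $I$. Let $\Psi_x,\Psi_y,\Psi_0$ be the resulting changes of $R\pi_x$, $R\pi_y$, $RY$ at the right end. They are functions on $T^2$. If they vanish, the deformed data join smoothly to $z$ and define a point of $\cZ$.

We linearise at $\phi=\varphi=0$, and write $\langle\phi\rangle_a=\int_Ir^a\phi\,dr$. Here $R=r^{9/5}$ and $\delta\kappa=\frac23\partial_r\phi$. For $\varphi=0$, the first equation in \eqref{eq:slices} gives
\[
R\,\delta\pi_x=\partial_x\big(-\tfrac13R\phi+\tfrac65G\big),\quad
R\,\delta\pi_y=\partial_y\big(\tfrac53R\phi-\tfrac{12}5G\big),\quad G=\int^rr^{4/5}\phi\,dr .
\]
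The variation $\varphi$ contributes $\delta k^y{}_x=\frac12r^{6/5}\partial_r\varphi$ and $\delta k^x{}_y=\frac12\partial_r\varphi+\frac{3}{5r}\varphi$. Altogether,
\begin{equation}\label{eq:linxy}
\begin{aligned}
\delta\Psi_x&=\tfrac65\,\partial_x\langle\phi\rangle_{4/5}+\tfrac32\,\partial_y\langle\varphi\rangle_2,\\
\delta\Psi_y&=-\tfrac{12}5\,\partial_y\langle\phi\rangle_{4/5}+\tfrac3{10}\,\partial_x\langle\varphi\rangle_{4/5}.
\end{aligned}
\end{equation}
Now let $\varphi=0$ and $\langle\phi\rangle_{4/5}=0$, so that $G$ has compact support. Then $R\,\delta K=r^{-3/5}\partial_x^2\phi-r^{3/5}\partial_y^2\phi$. Integrate the second equation in \eqref{eq:slices} by parts, using $(RY)'=-\Lambda R$ on $I$. This gives
\begin{equation}\label{eq:lin0}
\delta\Psi_0=-\tfrac23\Lambda\,\langle\phi\rangle_{9/5}+\tfrac{10}{21}\,\partial_x^2\langle\phi\rangle_{-3/5}+\tfrac{28}3\,\partial_y^2\langle\phi\rangle_{3/5}.
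\end{equation}

Distinct powers of $r$ are linearly independent. So we can choose $\sigma_0,\sigma_1,\sigma_2\in C_c^\infty(I)$ such that the variation $\phi=\sigma_0w_0+\sigma_1w_1$, $\varphi=\sigma_2w_2$, with $w_i=w_i(x,y)$, gives
\begin{gather*}
\delta\Psi_x=\partial_xw_1+\partial_yw_2,\qquad\delta\Psi_y=2(\partial_xw_2-\partial_yw_1),\\
\delta\Psi_0=(1-\partial_x^2-\partial_y^2)w_0+\mathcal Q(w_1,w_2),
\end{gather*}
where $\mathcal Q$ has order at most two. Restrict to deformations that are even under $(x,y)\mapsto(-x,-y)$, and take $w_1,w_2$ of zero mean. Then $\Psi_x,\Psi_y$ are odd and $\Psi_0$ is even. The displayed operator is elliptic, and for large $s$ it is an isomorphism from $H^{s+2}$ onto $H^{s+1}_{\rm odd}\oplus H^{s+1}_{\rm odd}\oplus H^s_{\rm even}$. The nonlinear maps $\Psi_x,\Psi_y$ depend smoothly on the $1$-jet of $w$, and $\Psi_0$ on its $2$-jet.

Let $\phi_1,\dots,\phi_n\in C_c^\infty(I\times T^2)$ be even, with
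\begin{equation}\label{eq:moments}
\langle\phi_j\rangle_a=0\qquad\text{for }a=-\tfrac35,\ \tfrac35,\ \tfrac45,\ \tfrac95 .
\end{equation}
Put $\phi=\sum_jt_j\phi_j+\sigma_0w_0+\sigma_1w_1$ and $\varphi=\sigma_2w_2$. For small $t$, the implicit function theorem solves $\Psi=0$ for $w=w(t)$. By elliptic regularity $w$ is smooth in $(t,x,y)$. By \eqref{eq:linxy} and \eqref{eq:lin0}, $w=O(|t|^2)$. So we have a family in $\cZ$ whose tangent vectors at $z$ are given by the $\phi_j$.

\emph{The two-form.} On these vectors $\varpi$ is the integral of \eqref{eq:diag}. Let $p\in I\times\{0\}$, and take the $\phi_j$ supported in a product neighbourhood $I'\times U'\subset U$ of $p$. By \eqref{eq:moments} the variations of $\pi$ and $Y$ are supported there too. The form $\int R(\phi_1\phi_2'-\phi_2\phi_1')\,dr$ has infinite rank on $C_c^\infty(I')$, hence also on the subspace of codimension four defined by \eqref{eq:moments}. Multiplying by a fixed even bump function on $U'$ proves the claim.
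\end{proof}

The reduced phase space is sometimes defined using only those boundary fields that extend to local solutions, as in \cite[Section 2]{CS}. Theorem \ref{thm:rank} applies to these a fortiori. The next result shows that its hypothesis is needed for them too. The metrics are obtained by cutting off the Khan--Penrose solution in its Abel integral representation (see \cite{Gri}). Near two circles they are boost-rotation symmetric in the sense of \cite{BS}.

\begin{theorem}\label{thm:sphere}
Let $\Lambda=0$ and $\Sigma=S^3$. The rank of $\varpi$ is unbounded on families in $\cZ$ whose members are induced by smooth vacuum metrics on a neighbourhood of $\Sigma$.
\end{theorem}

\begin{proof}
\emph{The metrics.} Let $R=1-u^2-v^2$, and work where $R>0$ and $|v|$ is small. The metric
\[
g=2R^{-1/2}e^{2\nu}\,du\,dv+R\,(e^Wdx^2+e^{-W}dy^2),
\]
with $W$ and $\nu$ functions of $(u,v)$, is vacuum if
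\begin{gather}
2RW_{uv}+R_uW_v+R_vW_u=0,\label{eq:wave}\\
8u\,\nu_u=4-RW_u^2,\qquad8v\,\nu_v=4-RW_v^2 ;\label{eq:nu}
\end{gather}
see \cite{Gri}. Equation \eqref{eq:wave} is the integrability condition of \eqref{eq:nu}.

Let $F\in C_c^\infty(-1,1)$ with $F(0)=2$, and put $\varsigma=\sqrt{1-u^2}$. Define
\[
W=\log\frac{\varsigma+v}{\varsigma-v}+\psi,\qquad
\psi=\int_0^1\frac{u\,F(us)\,s\,ds}{\sqrt{(1-s^2)(1-v^2-u^2s^2)}} .
\]
The function $\psi$ is smooth, and for $\pm u>0$ it equals
\begin{equation}\label{eq:abel}
\psi=\pm\int_0^{|u|}\frac{F(\pm s)\,s\,ds}{\sqrt{(u^2-s^2)(1-v^2-s^2)}} .
\end{equation}
By differentiation, the logarithm solves \eqref{eq:wave}, and so does the distribution $(u^2-s^2)_+^{-1/2}(1-v^2-s^2)^{-1/2}$ for $u\neq0$. Hence $W$ solves \eqref{eq:wave}. On $u=0$ we have $W_u=2/\sqrt R$, and on $v=0$ we have $W_v=2/\sqrt R$. So \eqref{eq:nu} has a smooth solution $\nu$, which we normalise by $\nu(0,0)=0$. The hypersurface $v=0$ is null.

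\emph{The ends.} Near $(u,v)=(\pm1,0)$ use $\tau=\varsigma+v$ and $\varrho=\varsigma-v$. Then
\[
g=\pm e^{2\lambda}(-d\tau^2+d\varrho^2)+\tau^2e^\psi dx^2+\varrho^2e^{-\psi}dy^2
\]
for a function $\lambda$. With $R=\varsigma^2-v^2$, equations \eqref{eq:nu} become
\[
4\varsigma\lambda_\varsigma=-2v\,\psi_\varsigma+\tfrac12R\,\psi_\varsigma^2,\qquad
4v\lambda_v=-2\varsigma\,\psi_v-\tfrac12R\,\psi_v^2 .
\]
By \eqref{eq:abel}, $\psi$ is analytic near $\varsigma=v=0$, even in each variable, and symmetric in the two. So $d\lambda$ is analytic, and it is invariant under $\tau\mapsto-\tau$ and under $\varrho\mapsto-\varrho$. Thus $\psi$ and $\lambda$ are analytic functions of $(\tau^2,\varrho^2)$. The same equations show that $\psi-2\lambda$ is constant on $\tau=0$ and that $\psi+2\lambda$ is constant on $\varrho=0$.

At the end $u=1$ we therefore have
\[
g=e^{2\lambda}\big(-d\tau^2+c_1^2\tau^2dx^2+d\varrho^2+c_2^2\varrho^2dy^2\big)+Q_1\,(\tau^2dx)^2+Q_2\,(\varrho^2dy)^2,
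\]
with constants $c_i>0$ and functions $Q_i$ analytic in $(\tau^2,\varrho^2)$. Give $y$ the period $2\pi/c_2$, and set
\[
t=\tau^2,\qquad x'=x+c_1^{-1}\log\tau,\qquad\zeta=\varrho\,e^{ic_2y}.
\]
The bracket becomes $-c_1dt\,dx'+c_1^2t\,dx'^2+|d\zeta|^2$. The forms $\tau^2dx$ and $\varrho^2dy$ are analytic in these coordinates. So $g$ extends analytically, as a vacuum metric, to a neighbourhood of $t=\zeta=0$. There the hypersurface $v=0$ extends to the smooth hypersurface $t=|\zeta|^2$.

At the end $u=-1$ the same holds with $(\tau,x)$ and $(\varrho,y)$ exchanged, and this fixes the period of $x$. The $y$-circle collapses at one end and the $x$-circle at the other. We obtain a null $3$-sphere $\Sigma$ in a vacuum space-time.

\emph{The two-form.} Vary $F$ by functions $f\in C_c^\infty(0,1)$. The gluing of the charts depends on $F$ only through the four constants $c_1,c_2$ at the two ends. Restrict $f$ to the subspace, of codimension at most four, on which these are stationary. Then the variation of the metric can be computed in the coordinates $(u,v,x,y)$.

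Choose the coframes $e_F=e_{F_0}\circ(g_{F_0}^{-1}g_F)^{1/2}$, where $F_0$ is the base point. Away from the two circles their variation is that of the diagonal coframe, up to a fixed gauge transformation. On $v=0$ we have $W=\psi$. So \eqref{eq:diag} shows that $\varpi(f_1,f_2)$ is a nonzero multiple of
\[
\int_0^1(1-u^2)\,(\psi_1\psi_2'-\psi_2\psi_1')\,du,\qquad
\psi_j(u)=\int_0^u\frac{f_j(s)\,s\,ds}{\sqrt{(u^2-s^2)(1-s^2)}} .
\]
The Abel operator $f_j\mapsto\psi_j$ is an elliptic pseudodifferential operator of order $-1/2$ on $(0,1)$. So this form is $\int f_1\,\mathcal Bf_2$, where $\mathcal B$ is elliptic of order zero. Such an operator has infinite rank. The form therefore has infinite rank on every subspace of finite codimension.
\end{proof}

\begin{remark}
A closed light-like boundary which is not a horizon already occurs in the Taub--NUT space-time with mass $m$ and NUT parameter $L$. In coordinates regular across both Cauchy horizons, $g^{tt}=((t-m)^2-m^2-L^2)/(t^2+L^2)$ and $g^{\vartheta\vartheta}=1/(t^2+L^2)$. So the sphere $t=m-\sqrt{m^2+L^2}\,\cos\vartheta$ is null. Apart from two closed ones, its generators run from one Cauchy horizon to the other.
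\end{remark}

\begin{thebibliography}{CCT}

\bibitem[ACR]{ACR} S. Aretakis, S. Czimek and I. Rodnianski, \emph{The characteristic gluing problem for the Einstein equations and applications}, arXiv:2107.02441.

\bibitem[AS]{AS} S. Alexandrov and S. Speziale, \emph{First order gravity on the light front}, Phys. Rev. D \textbf{91}, 064043 (2015).

\bibitem[BS]{BS} J. Bi\v{c}\'ak and B. Schmidt, \emph{Asymptotically flat radiative space-times with boost-rotation symmetry: the general structure}, Phys. Rev. D \textbf{40}, 1827 (1989).

\bibitem[Car]{Car} Y. Carri\`ere, \emph{Flots riemanniens}, Ast\'erisque \textbf{116}, 31--52 (1984).

\bibitem[CCS]{CCS} G. Canepa, A. S. Cattaneo and M. Schiavina, \emph{Boundary structure of General Relativity in tetrad variables}, Adv. Theor. Math. Phys. \textbf{25} (2021), arXiv:2001.11004.

\bibitem[CCT]{CCT} G. Canepa, A. S. Cattaneo and M. Tecchiolli, \emph{Gravitational constraints on a lightlike boundary}, Ann. Henri Poincar\'e \textbf{22} (2021), arXiv:2010.14871.

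\bibitem[CFL]{CFL} L. Ciambelli, L. Freidel and R. G. Leigh, \emph{The phase space of gravity on null hypersurfaces}, arXiv:2608.14449.

\bibitem[CS]{CS} A. S. Cattaneo and M. Schiavina, \emph{The reduced phase space of Palatini--Cartan--Holst theory}, Ann. Henri Poincar\'e \textbf{20}, 445--480 (2019).

\bibitem[CT]{CT} S. Carlip and C. Teitelboim, \emph{The off-shell black hole}, Class. Quantum Grav. \textbf{12}, 1699 (1995).

\bibitem[GM]{GM} S. Gurriaran and E. Minguzzi, \emph{Surface gravity of compact non-degenerate horizons under the dominant energy condition}, Commun. Math. Phys. \textbf{395}, 679--713 (2022).

\bibitem[Gri]{Gri} J. B. Griffiths, \emph{Colliding Plane Waves in General Relativity}, Oxford University Press (1991).

\bibitem[HE]{HE} S. W. Hawking and G. F. R. Ellis, \emph{The Large Scale Structure of Space-Time}, Cambridge University Press (1973).

\bibitem[HF]{HF} F. Hopfm\"uller and L. Freidel, \emph{Gravity degrees of freedom on a null surface}, arXiv:1611.03096.

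\bibitem[KP]{KP} K. Kroencke and O. Petersen, \emph{Non-degenerate Killing horizons in analytic vacuum spacetimes}, arXiv:2110.14619.

\bibitem[KT]{KT} J. Kijowski and W. M. Tulczyjew, \emph{A Symplectic Framework for Field Theories}, Lecture Notes in Physics \textbf{107}, Springer (1979).

\bibitem[MI]{MI} V. Moncrief and J. Isenberg, \emph{Symmetries of cosmological Cauchy horizons}, Commun. Math. Phys. \textbf{89}, 387--413 (1983).

\bibitem[Mon]{Mon} V. Moncrief, \emph{The space of (generalized) Taub--NUT spacetimes}, J. Geom. Phys. \textbf{1}, 107--130 (1984).

\bibitem[PS]{PS} R. S. Palais and T. E. Stewart, \emph{Deformations of compact differentiable transformation groups}, Amer. J. Math. \textbf{82}, 935--937 (1960).

\bibitem[RB]{RB} M. Reiris and I. Bustamante, \emph{On the existence of Killing fields in smooth spacetimes with a compact Cauchy horizon}, Class. Quantum Grav. \textbf{38}, 075010 (2021).

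\bibitem[Red]{Red} \emph{Reduction and superselection of General Relativity on a null surface with boundary}, arXiv:2612.10036.

\end{thebibliography}
\end{document}
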